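\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\co{\searrow}
\newcommand\red{\rightsquigarrow}
\newcommand\sm{\smallsetminus}
\newcommand\G{\Gamma}
\newcommand\Kf{\mathsf K_4}
\newcommand\Ktt{\mathsf K_{3,3}}

\begin{document}

\title[Collapsibility of cylinders over $2$-polyhedra]{Collapsibility of cylinders over $2$-polyhedra and Zeeman's conjecture for spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Zeeman's conjecture for all spines of $3$-manifolds: if a compact contractible $2$-polyhedron $K$ embeds in a $3$-manifold, then $K\times I$ is collapsible. More generally, we decompose any contractible $2$-polyhedron $K$ into pieces and show that $K\times I$ is collapsible if each piece is stably Andrews--Curtis trivial. When the links of $K$ are $2$-connected this condition is also necessary. The proofs rest on a local move which changes $K$ and is realized by a collapse of $K\times I$.
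\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact contractible polyhedron of dimension $2$ and let $I=[0,1]$. Recall that $K$ need not be collapsible, as the dunce hat and Bing's house show. Zeeman's conjecture \cite{Ze} asserts that
\[K\times I\co *.\]
Its restriction to the polyhedra which embed in $3$-manifolds implies the Poincar\'e conjecture. In general it implies that $K$ can be \emph{$3$-deformed} to a point, i.e.\ reduced to a point by collapses and expansions of dimension at most $3$. This last assertion is the stable Andrews--Curtis conjecture \cite{AC,Wr}.

The conjecture is well understood for \emph{special} polyhedra, those with generic singularities and with strata which are cells. By Gillman and Rolfsen \cite{GR} and Perelman's theorem \cite{MT}, it holds for special spines of $3$-manifolds. By Matveev \cite{Ma1}, it is equivalent to the stable Andrews--Curtis conjecture for the other special polyhedra. Recently Dynnikov \cite{Dy} proved that if there is a counterexample, then there is a special one. Hence the two conjectures are equivalent. This equivalence does not say which polyhedra satisfy Zeeman's conjecture as long as the Andrews--Curtis conjecture is open, or if it is false. In particular it does not cover the case which motivated Zeeman, that of an arbitrary spine of a contractible $3$-manifold.

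In this article we study the problem for each polyhedron separately. In Section \ref{pieces} we associate to $K$, by an explicit procedure, a finite family of contractible polyhedra called its \emph{pieces}. If $K$ is a closed fake surface there is one piece for each component of the singular set. It is the regular neighbourhood of that component, with a disc attached to every boundary circle which cuts off a contractible part of $K$. Our main result is the following.

\begin{theorem*}
Let $K$ be a compact contractible polyhedron of dimension $2$.
\begin{enumerate}
\item If $K$ embeds in a $3$-manifold, then $K\times I$ is collapsible.
\item If every piece of $K$ can be $3$-deformed to a point, then $K\times I$ is collapsible.
\item If the links of $K$ are $2$-connected and $K\times I$ is collapsible, then every piece of $K$ can be $3$-deformed to a point.
\end{enumerate}
\end{theorem*}

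Part (1) is unconditional and puts no restriction on the singularities. Parts (2) and (3) give a necessary and sufficient condition for all closed fake surfaces, and for all presentations whose Whitehead graph is connected and has no cut points. The polyhedron $K$ can be $3$-deformed to the wedge of its pieces, so the classical necessary condition concerns only this wedge. Part (3) says that in a collapse of $K\times I$ the pieces cannot cancel each other. As a consequence we identify the exact difference between the Zeeman and the Andrews--Curtis properties of a polyhedron (Corollary \ref{inverses}). The two conjectures themselves remain open.

The method is suggested by the work of Fern\'andez and Minian \cite{FM}, where homotopy colimits are collapsed by removing points of the indexing poset under conditions on the fibres. The cylinder is the homotopy colimit of a constant diagram over $0<1$, and reducing this base gives only $K\times I\co K$. We fibre a part of $K\times I$ over a square instead, with collapsible fibres, and we collapse the square to a zigzag strip. What remains is again a cylinder $K'\times I$, over a different polyhedron $K'$ which we call a \emph{pleat} of $K$.

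In Section \ref{methods} we introduce pleats and the reduction methods which derive from them. Parts (1), (2) and (3) are proved in Sections \ref{pieces}, \ref{twisted} and \ref{converse} respectively. The passage to generic singularities in Proposition \ref{reduction} has the same purpose as the theorem of \cite{Dy}, and we claim no priority for such a reduction. We prove the version that we need, which keeps track of embeddings and of reversibility. For special polyhedra, Theorems \ref{spines} and \ref{twistedthm} recover the results of \cite{GR} and \cite{Ma1}. We need them in a stronger form, valid inside any larger polyhedron.

\section{Pleats and reduction methods}\label{methods}

All polyhedra are compact and of dimension at most $3$, and a $2$-polyhedron has dimension at most $2$. In order to form quotients freely, we regard polyhedra as semialgebraic sets and take all maps to be continuous and semialgebraic. We use the existence of triangulations compatible with finitely many subsets, the existence of adjunction spaces, and Hardt's theorem that a map is a trivial bundle over each cell of some decomposition of the target, compatibly with given subsets \cite[Ch.~8--10]{vdD}. Semialgebraically homeomorphic polyhedra are PL homeomorphic \cite{SY}, so $X\co Y$ has its usual PL meaning. A PL collapse can be realized simplicially in a subdivision of any given triangulation, in order of decreasing dimension.

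If $Y\subset X$ is closed and $X\sm Y$ is homeomorphic to a half-space $\mathbb R^{n-1}\times[0,\infty)$, then $X\co Y$. Indeed, let $N$ be a regular neighbourhood of $Y$. The closure $M$ of $X\sm N$ is a compact manifold with interior $\mathbb R^n$, hence a ball since $n\le 3$. It meets $N$ in the complement of an open $(n-1)$-ball of $\partial M$, so $X\co N\co Y$. It follows that $X\co Y$ implies $X/C\co Y/C$ for any subpolyhedron $C\subseteq Y$. We say that $X/C$ is obtained by \emph{crushing} $C$. Equivalently, a regular neighbourhood of $C$ is replaced by the cone on its frontier.

Graphs are regarded as spaces. Their vertices are the points of degree different from $2$, and their leaves are the points of degree $1$. A graph is \emph{$2$-connected} if it is connected, has more than one point and has no cut points. We write $C\G$ for the cone on $\G$, and $\theta_d$ for the union of $d$ arcs with the same two ends. Thus $\theta_1$ is an arc and $\theta_2$ is a circle.

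We denote by $[K]$ the $3$-deformation class of a contractible $2$-polyhedron. These classes form a commutative monoid under wedge. By \cite{Wr}, $[K]=0$ if and only if the presentation given by a triangulation and a maximal tree is stably Andrews--Curtis trivial. The class does not change under a homotopy of the attaching map of a $2$-cell (see \cite[Ch.~I]{HMS}). If $L\subseteq K$ is contractible, then
\begin{equation}\label{add}
[K]=[L]+[K/L],
\end{equation}
since the relators of $L$ can be used to erase its generators from all the other relators.

A surjective map is called \emph{collapsible} if all its fibres are collapsible. In the simplicial setting these maps, and the following result, go back to Cohen \cite{Co}.

\begin{proposition}\label{lift}
If $f:X\to Y$ is a collapsible map and $Y\co Y_0$, then $X\co f^{-1}(Y_0)$.
\end{proposition}

\begin{proof}
We use induction on $d=\dim(Y\sm Y_0)$. Triangulate $(Y,Y_0)$ so that $f$ is trivial over the open $d$-simplices of $Y\sm Y_0$. Collapsing the fibre to a point over each of them removes a sequence of half-spaces. So we may assume that $f$ has a continuous inverse $s$ over these simplices.

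Outside a set of dimension at most $d-2$, the restriction of $s$ to each of them extends continuously to its boundary. This is because the frontier of the graph of $s$ has dimension less than $d$, so its fibres are generically finite, and they are also connected. Take a finer triangulation in which $Y$ collapses simplicially to $Y_0$. We may assume that over each open $(d-1)$-simplex of $Y\sm Y_0$ these extensions are defined and $f$ is trivial compatibly with them.

Consider the removal of an open $d$-simplex $\sigma$ with its free face $\tau$. Over $\tau$ we collapse the fibre to the point given by the extension of $s|_\sigma$. What remains over $\sigma\cup\tau$ is the graph of a section, which is a half-space, and we remove it. When all the $d$-simplices of $Y\sm Y_0$ are gone, the inductive hypothesis applies.
\end{proof}

In particular collapsible maps are closed under composition, and a collapse $X\co Y$ gives a collapsible retraction $X\to Y$.

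A \emph{cut} of a graph is a decomposition $\G=\G_-\cup\G_+$ such that $S=\G_-\cap\G_+$ is a nonempty finite set of points which are leaves of both parts. The cut is \emph{connected} if $\G_-$ and $\G_+$ are connected. Suppose that $\G$ is the link of a point $v$ of a $2$-polyhedron $K$. Adding to a small cone around $v$ a collar which is pinched at $S$, we obtain a neighbourhood
\[N=(\G_-\times[-1,0])\cup C\G\cup(\G_+\times[0,1]).\]
Its frontier $F$ is the union of $\G_-\times\{-1\}$, $S\times[-1,1]$ and $\G_+\times\{1\}$. It has a collar in the closure $K_0$ of $K\sm N$.

\begin{definition}[Pleats]\label{pleat}
Let $T_-\subseteq\G_-$ and $T_+\subseteq\G_+$ be trees containing $S$. Let
\[N'=(\G_-\times I)\cup C\G\cup(T_+\times I)\cup C\G\cup(T_-\times I)\cup C\G\cup(\G_+\times I),\]
where the seven blocks are glued in this order, each end of a cylinder being included in the base of the adjacent cone. The two outer ends and the copies of $S\times I$ form a copy of $F$. The polyhedron $K'=K_0\cup_F N'$ is a \emph{pleat} of $K$ at $v$.
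\end{definition}

\begin{theorem}\label{zigzag}
If $K'$ is a pleat of $K$, then $K\times I$ collapses to a subpolyhedron homeomorphic to $K'\times I$.
\end{theorem}

\begin{proof}
Let $Q=[-1,1]\times I$ and $J=[\frac13,\frac23]$. Choose a PL homeomorphism $\psi$ of $Q$, fixed on the boundary, such that the strip $\Sigma=\psi([-1,1]\times J)$ meets $\{0\}\times I$ in exactly three arcs $\{0\}\times J_i=\psi(\{a_i\}\times J)$ and crosses it at each of them. These arcs divide $\Sigma$ into four rectangles $\Sigma_0,\dots,\Sigma_3$, which lie alternately in the left and right halves of $Q$.

Consider the homeomorphism of $F\times I$ which is $\psi$ on each square $\{s\}\times Q$, $s\in S$, and the identity elsewhere. It is isotopic to the identity, so it extends by means of the collar to a homeomorphism $\Psi$ of $K_0\times I$. Put
\begin{align*}
X=\Psi(K_0\times J)&\cup(\G_-\times\Sigma_0)\cup(T_+\times\Sigma_1)\cup(T_-\times\Sigma_2)\\
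&\cup(\G_+\times\Sigma_3)\cup\bigl(C\G\times(J_1\cup J_2\cup J_3)\bigr).
\end{align*}
The maps $\Psi$ and $\psi$ identify $X$ with $K'\times J$, block by block. We collapse $K\times I$ to $X$ in three steps.

First, $K_0\times I\co(K_0\times J)\cup(F\times I)$. Applying $\Psi$, we see that $K\times I$ collapses to $\Psi(K_0\times J)\cup(N\times I)$.

Second, the complement of $\Sigma_0$ in $[-1,0)\times I$ consists of two half-planes. We remove their products with the open cells of $\G_-\sm T_-$, beginning with the $1$-cells. We do the same with $\Sigma_3$ and $\G_+\sm T_+$.

Finally, let $L=(T_-\times[-1,0])\cup C\G\cup(T_+\times[0,1])$ and let $u:L\times I\to Q$ be the projection which sends $C\G\times\{t\}$ to $(0,t)$. Its fibres are $T_-$, $C\G$ and $T_+$, and $Q\co\Sigma$. By Proposition \ref{lift}, $L\times I\co u^{-1}(\Sigma)$. After the second step we were left with $X\cup(L\times I)$, and $X\cap(L\times I)=u^{-1}(\Sigma)$. This completes the proof.
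\end{proof}

For $2$-polyhedra, we write $K\red K'$ if one can pass from $K$ to $K'$ by a sequence of collapsible maps and of pleats along connected cuts. This includes collapsing, and crushing a collapsible subpolyhedron. By Proposition \ref{lift} and Theorem \ref{zigzag}, if $K\red K'$ and $K'\times I$ is collapsible, then so is $K\times I$. We need a relative version of this fact.

\begin{definition}
A $2$-polyhedron $L$ is \emph{removable} if, for every $2$-polyhedron $K\supseteq L$, the collapsibility of $(K/L)\times I$ implies that of $K\times I$.
\end{definition}

A point is removable. If $L$ is removable then $L\times I$ is collapsible, as one sees by taking $K=L$. If $L_0\subseteq L$ and $L/L_0$ are removable, then so is $L$.

\begin{proposition}\label{removable}
If $L\red L'$ and $L'$ is removable, then $L$ is removable.
\end{proposition}

\begin{proof}
Let $K\supseteq L$. It suffices to consider one move. A collapsible map $L\to L'$ extends to a collapsible map from $K$ to $K'=K\cup_LL'$, and $K'/L'=K/L$.

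Suppose that $L'$ is a pleat of $L$ at $v$, and let $\G\subseteq\G^K$ be the links of $v$ in $L$ and $K$. After a small isotopy, $S$ contains no vertex of $\G^K$. Extend the cut to a connected cut of the component of $\G^K$ which contains $\G$, by adjoining the remaining vertices one at a time to an adjacent side. Add the other components to the negative side, and enlarge $T_\pm$ to trees $T_\pm^K$ containing the new cut points.

The resulting pleat $K'$ contains $L'$, and the corresponding blocks satisfy $N'_K\co N'_L$. To see this, collapse first the cylinders, using $T_\pm^K\co T_\pm$, and then the cones. Hence $N'_K/N'_L$ is a collapsible subpolyhedron of $K'/L'$, and by crushing it we obtain a copy of $K/L$. If $(K/L)\times I$ is collapsible, it follows that $(K'/L')\times I$, $K'\times I$ and $K\times I$ are collapsible.
\end{proof}

In the formulas below, the union of two graphs which are on the same side of a cut is understood as an abstract union along $S$.

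\begin{corollary}\label{split}
Let $\G=\G_-\cup\G_+$ be a connected cut of the link of $v$, with trees $T_\pm$ as above. Then $K\red K'$, where $K'$ is obtained by replacing the cone $C\G$ by either of
\begin{gather}
C(\G_-\cup T_+)\cup_{T_+}C(T_+\cup T_-)\cup_{T_-}C(T_-\cup\G_+),\label{trim}\\
C(\G_-\cup T)\cup_{T}C(T\cup\G_+).\label{two}
\end{gather}
Here $T$ is $T_+$, or the star with leaves $S$.
\end{corollary}

\begin{proof}
In $N'$, collapse the cones over those parts of the three bases which are not glued to anything, and project the cylinders to their bases. This gives \eqref{trim}. The union of the last two cones is collapsible, and replacing it by the cone on its frontier gives \eqref{two} with $T=T_+$. For the star, take $T_+$ minimal. Crushing the subtree spanned by its branch points induces a collapsible map between the corresponding polyhedra \eqref{two}.
\end{proof}

We call \eqref{trim} a \emph{trimmed pleat} and \eqref{two} a \emph{splitting along $T$}. Unless otherwise stated the trees are minimal among those containing $S$.

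\begin{remark}\label{preserve}
Both operations are undone by crushing a collapsible subpolyhedron, so $K'\red K$ and $[K']=[K]$. They preserve embeddability in a given $3$-manifold. Indeed, a connected cut of a graph in $S^2$ is induced by a circle, and so the new cones lie in a chain of balls glued along discs. Crushing a collapsible subpolyhedron also preserves embeddability, since its regular neighbourhood in the manifold is a ball.
\end{remark}

A \emph{true vertex} is a point with link the complete graph $\Kf$. Its neighbourhood is dual to a tetrahedron. The \emph{$2$--$3$ move} is dual to the replacement of two distinct tetrahedra with a common face by three tetrahedra around an edge.

\begin{corollary}\label{23}
If $K$ and $K'$ differ by a $2$--$3$ move or its inverse, then $K\red K'$.
\end{corollary}

\begin{proof}
Crush the edge joining the two true vertices, or the triangle spanned by the three. In both cases we obtain a point whose link is the prism graph, dual to a bipyramid. Splitting along the cut between the two triangles of the prism gives the configuration with two vertices.

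To obtain the other one, let $\G_-$ be a neighbourhood of an edge $pq$ joining the two triangles. Then $\G_+$ is a cycle $a_1a_2a_3a_4$ with four legs, where $a_1,a_2$ are adjacent to $p$ and $a_3,a_4$ to $q$. Split along the tree obtained from $\G_+$ by deleting $a_1a_2$. Dually, this cuts off the tetrahedron spanned by an equatorial edge and the axis. The rest is again a bipyramid, and we split it into two tetrahedra as before.
\end{proof}

\section{The pieces of a polyhedron and spines of $3$-manifolds}\label{pieces}

Let $K$ be a contractible $2$-polyhedron, and collapse it as far as possible. What remains is a tree-like union of arcs and of $2$-dimensional polyhedra without cut points, which we call \emph{blocks}. The blocks are contractible, and their links are connected and have no leaves. Crushing them one at a time, we see that $[K]$ is the sum of their classes and that $K$ is removable if they all are.

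A \emph{vertex} of a block is a point whose link is not of the form $\theta_d$. For $d\ge3$, the points with link $\theta_d$ form open arcs and circles, said to have \emph{valence} $d$. The vertices of the link of a vertex $v$ correspond to the ends at $v$ of these singular arcs.

We call a $2$-polyhedron \emph{generic} if every link is $\Kf$ or $\theta_d$ with $d\ge1$. Its \emph{singular set} consists of the points with link $\Kf$ or $\theta_d$, $d\ge3$. The components of the complement are surfaces, possibly with boundary, called \emph{regions}. A \emph{closed fake surface} has only the links $\theta_2$, $\theta_3$ and $\Kf$. A connected one is \emph{special} if it has a true vertex and its regions are open discs.

The first step of the next proof is in the spirit of Whitehead's cut vertex algorithm and of the reduction of degrees in \cite{FT}.

\begin{proposition}\label{reduction}
From a contractible $2$-polyhedron $K$ one can construct a finite family of contractible generic polyhedra $K_j$ with the following properties.
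\begin{enumerate}
\item[(a)] $[K]=\sum[K_j]$, and $K$ is removable if all the $K_j$ are.
\item[(b)] If $K$ embeds in a $3$-manifold, so does each $K_j$.
\item[(c)] If the links of $K$ are $2$-connected, the family has a single member $K'$, and $K\red K'\red K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use trimmed pleats, splittings and the crushing of arcs, and we pass to blocks at the beginning and after each of the operations below. Thus (a) and (b) follow from Proposition \ref{removable} and Remark \ref{preserve}.

\emph{Step 1.} Suppose that the largest valence of a singular arc in a block is $d\ge4$. We reduce the number of arcs of valence $d$, without creating larger valences. Let $e$ be such an arc, with an end at $v$, and denote also by $e$ the corresponding vertex of the link $\G$ of $v$.

Assume that $\G\sm\{e\}$ is disconnected. Choose a component, which contains the other end of the arc if both ends are at $v$. Cut it off near $e$ and split along a star. The new arc has valence less than $d$. Now $e$ has distinct ends, and we crush it.

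Assume that $\G\sm\{e\}$ is connected, and let $\G_-$ be a small star around $e$. If $\G_+$ contains a tree $T$ with leaves $S$ which is not a star, split along $T$. The valences of the new arcs are the degrees of the branch points of $T$, which are less than $d$. Again $e$ has distinct ends, and we crush it.

In the remaining case there is a star in $\G_+$ with leaves $S$. Its centre $f$ has degree exactly $d$ in $\G$, by the maximality of $d$. No two of its legs are connected in $\G\sm\{e,f\}$, since otherwise we could divert one leg into another and obtain a tree which is not a star. Hence $\G\sm\{e,f\}$ has $d$ components, each of them with one end at $e$ and one at $f$. We split them off, using cuts with $|S|=2$. This creates no singular arcs and turns the link of $v$ into $\theta_d$. Therefore two arcs of valence $d$ merge, or one of them becomes a circle.

\emph{Step 2.} Now the link $\G$ of any vertex is a connected cubic graph. If it has two disjoint cycles, take a connected cut with a cycle on each side and perform a trimmed pleat. The three new links have smaller first Betti number than $\G$. Passing to blocks only replaces links by subgraphs, so this process ends.

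A connected cubic graph without two disjoint cycles is $\theta_3$, $\Kf$ or $\Ktt$. Indeed, suppose that it has $n$ vertices and girth $g$, and that it is not $\theta_3$. The vertices outside a shortest cycle span a nonempty forest, and counting edges gives $n\le2g-2$. For a cubic graph this is only possible when $(g,n)$ is $(3,4)$ or $(4,6)$.

\emph{Step 3.} If $\G=\Ktt$, let $\G_-$ be a neighbourhood of an edge. Then $\G_+$ is a $4$-cycle with four legs. Split along the tree obtained by deleting an edge of this cycle. The new links are $\Kf$ and the prism, and the prism splits into two copies of $\Kf$. All the polyhedra are now generic.

It remains to prove (c). Given a connected cut, $\G_-\cup\G_+$ is $2$-connected if and only if $|S|\ge2$ and, for every point $x$, each component of $\G_\pm\sm\{x\}$ meets $S$. This is a condition on each side separately, and trees with leaves $S$ satisfy it. So the links remain $2$-connected, passing to blocks has no effect, and the first case of Step 1 does not occur. When we crush an arc, the two old links give a connected cut of the new one, and a splitting along a star undoes the operation. The other operations are reversible by Remark \ref{preserve}.
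\end{proof}

Let $K$ be contractible and generic, and let $\gamma$ be a circle in the interior of a region. Since $H^1(K;\mathbb Z/2)=0$, the circle is two-sided and separates, say $K=L\cup_\gamma L'$. By Mayer--Vietoris, $H_1(\gamma)\cong H_1(L)\oplus H_1(L')$. We may assume that $H_1(\gamma)\to H_1(L')$ is an isomorphism. Then $L'$ retracts to $\gamma$, so $L$ is a retract of $K$. Thus exactly one side, namely $L$, is contractible, and it is the only acyclic one. Both $L$ and $K/L$ are contractible and generic.

\begin{definition}[Pieces]
Let $K$ be contractible and generic, and let $N$ be a regular neighbourhood of a component of its singular set. For each boundary circle of $N$, attach a disc along it if its side not containing $N$ is contractible. We call these discs \emph{caps}. The resulting polyhedron is a \emph{piece} of $K$. The pieces of an arbitrary contractible $2$-polyhedron are those of the polyhedra $K_j$ of Proposition \ref{reduction}.
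\end{definition}

The construction of the $K_j$ involves choices. Our results hold for any of them.

\begin{proposition}\label{sum}
The pieces $Y_i$ of $K$ are contractible and $[K]=\sum[Y_i]$. If they are all removable, then so is $K$.
\end{proposition}

\begin{proof}
We may assume that $K$ is generic. If its singular set is empty, $K$ is a disc. If it is connected, the components of the complement of $N$ are discs and annuli, and $K$ is homeomorphic to its only piece. Otherwise choose $\gamma$ with singular points on both sides. Crushing $L$, or deleting $L'\sm\gamma$, does not change the homology of the part of $K$ cut off by a boundary circle of $N$. So the pieces of $K$ are those of $L$ together with those of $K/L$. The result follows by induction and \eqref{add}.
\end{proof}

If the singular set of a piece is a circle, then $N$ is the mapping cylinder of a covering of that circle. Contractibility forces a single cap, attached with degree one, and the piece is collapsible.

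Otherwise the singular set is a connected $4$-regular graph. Thickening its vertices to balls and its edges to $1$-handles, we embed $N$ properly in a possibly non-orientable handlebody. A cap is \emph{twisted} if its boundary is one-sided in the boundary of the handlebody. Equivalently, when we travel once around the corresponding region, the other two sheets at the singular set are interchanged. If no cap is twisted, the caps thicken to $2$-handles and the piece embeds in a $3$-manifold (cf.\ \cite[\S1.1]{Ma2}).

\begin{example}\label{onecell}
Let $K$ be a contractible complex with a single $2$-cell. Then $K\red*$. Indeed, after crushing a maximal tree, $K$ is the complex of a presentation $\langle x\mid w\rangle$ with $w$ not necessarily reduced. Let $m$ be the number of corners which join the two ends of $x$ in the link. It is odd, since $w$ has exponent sum $\pm1$. Cut these corners, split along a star and crush $x$. We obtain a complex of the same kind, with a word of length $m$. This is shorter than $w$ unless $w=x^{\pm m}$, in which case $m=1$ and $K$ is a disc.

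Bing's house is a special spine of the $3$-ball with two true vertices and three regions. The closures of two of them, the walls, are disjoint discs. By crushing them we see that Bing's house also reduces to a point.
\end{example}

We prove now part (1) of the main theorem. We use the Matveev--Piergallini theorem: two special spines of the same compact $3$-manifold, each with at least two true vertices, are related by $2$--$3$ moves and their inverses \cite[Thm 1.2.5]{Ma2}, \cite{Pi}.

\begin{theorem}\label{spines}
Every contractible $2$-polyhedron $K$ which embeds in a $3$-manifold is removable. In particular $K\times I$ is collapsible.
\end{theorem}

\begin{proof}
By Proposition \ref{reduction} we may assume that $K$ is generic. Its regular neighbourhood is simply connected, hence orientable, so no cap of a piece is twisted. By Proposition \ref{sum} it suffices to show that a piece $Y$ without twisted caps is removable. We use induction on the number of true vertices. If there are none, $Y$ is collapsible.

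If some boundary circle has no cap, the corresponding region can be collapsed. The blocks of $Y$ are then generic, embed in a $3$-manifold and have fewer true vertices. The inductive hypothesis applies to their pieces.

If all the circles have caps, $Y$ is a special spine of a compact contractible $3$-manifold, which is a ball by Perelman's theorem \cite{MT}. If $Y$ has only one true vertex, perform a trimmed pleat for the cut of $\Kf$ into neighbourhoods of two opposite edges. This gives a special spine of the ball with three true vertices. By the Matveev--Piergallini theorem and Corollary \ref{23}, $Y$ reduces to Bing's house. Hence $Y\red*$ by Example \ref{onecell}.
\end{proof}

\begin{example}
The complexes of the presentations $\langle x,y\mid x^py^q,\ x^ry^s\rangle$, with positive exponents and $ps-qr=\pm1$, are classical test cases for Zeeman's conjecture (see \cite{Li,HMS}). They all satisfy it. Since $p$ and $r$ are coprime, a punctured torus contains two disjoint straight arcs with alternating ends which cross a meridian $p$ and $r$ times. The same holds for $q$ and $s$. Gluing the two tori gives a Heegaard diagram of genus two which reads the relators, so the complex is a spine of a $3$-manifold.
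\end{example}

\section{Flaps and pieces with twisted caps}\label{twisted}

Let $v\in K$ have link $\G$ and let $\G^+\supseteq\G$ be any graph. We write
\[K[\G^+]=K\cup_{C\G}C\G^+,\]
and say that it is obtained by adding \emph{flaps} at $v$. If $\G\subseteq\G'\subseteq\G^+$, then $K[\G^+]\co K[\G']$. Flaps make cuts connected, and this allows us to undo any crushing.

\begin{proposition}\label{blowup}
Let $B$ be a collapsible subpolyhedron of a $2$-polyhedron $K$. Then $(K/B)[\G^+]\red K$ for suitable flaps at the image of $B$.
\end{proposition}

\begin{proof}
Consider first a union of two cones $CG_1\cup_TCG_2$ along a tree $T=G_1\cap G_2$. Suppose that it is attached to the rest of a polyhedron along a graph $G\subseteq G_1\cup G_2$, and that $G\cap T$ consists of leaves of $T$ which have degree $2$ in $G_1$ and in $G_2$. We claim that it can be obtained from $CG^+$, for some $G^+\supseteq G$.

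We may enlarge $G_1$ and $G_2$, since the extra cones can be collapsed at the end. If an edge of $G_i\sm T$ not in $G$ ends on $T$, add its initial segment to $T$ and to the other graph. Let $\G_-$ and $\G_+$ be the closures of $G_1\sm T$ and $G_2\sm T$. After adding pendant arcs, they meet $T$ in the same nonempty set $S$ of common leaves. Add edges so that $\G_-$ and $\G_+$ become connected. Finally, add to $\G_+$ a copy of $T$, attached next to the points of $S$. Now $\G_+$ contains a tree homeomorphic to $T$ relative to $S$. Splitting the cone on $G^+=\G_-\cup\G_+$ along this tree and collapsing proves the claim.

The barycentric subdivision of a collapsible complex is non-evasive \cite{We}. So $K$ has a triangulation in which $B$ is a full subcomplex with vertices $x_1,\dots,x_n$, such that for $k>1$ the link of $x_k$ in the span of $x_1,\dots,x_k$ is a tree. Let $N_k$ be the union of the dual cones of $x_1,\dots,x_k$ in $K$, and let $F_k$ be its frontier. The dual cone of $x_k$ meets $N_{k-1}$ in a tree. This tree meets $F_k$ in barycentres of triangles, which are leaves as in the claim.

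We show by induction that $N_k$ can be obtained from $CF_k^+$ for some $F_k^+\supseteq F_k$. This is clear for $k=1$. Given $F_{k-1}^+$, a small isotopy moves its new edges off the finitely many leaves just mentioned. We apply the claim with $G_1=F_{k-1}^+$ and $CG_2$ the dual cone of $x_k$, and then the inductive hypothesis. Since $N_n$ is a regular neighbourhood of $B$, the result follows.
\end{proof}

The next statement is a version for our moves of a theorem of Kreher and Metzler \cite{KM}.

\begin{proposition}\label{expansion}
If $[K]=0$, there is a $2$-polyhedron $K^+$ such that $K^+\co K$ and $K^+\red*$.
\end{proposition}

\begin{proof}
Call $K$ \emph{good} if such a $K^+$ exists. We show that, for $B\subseteq K$ collapsible, $K$ is good if and only if $K/B$ is good. If $K$ is good, then $(K^+/B)[\G^+]$ collapses to $K/B$, and for suitable flaps it reduces to $K^+$. Conversely, an expansion of $K/B$ is made by successively attaching arcs at one end and discs along a boundary arc. Each attaching point or path can be lifted, inserting a path in $B$ if necessary. So the expansion has the form $K^+/B$ with $K^+\co K$, and $K^+\red K^+/B$.

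It follows that goodness is not affected by crushing a maximal tree, nor by adding a generator $t$ with the relator $t$. It is not affected either by a homotopy of the attaching map of a $2$-cell. Indeed, such a homotopy is a sequence of changes of an edge loop inside a simplex $\sigma$, and two consecutive polyhedra have homeomorphic quotients by $\sigma$. These operations generate the stable Andrews--Curtis moves, and a point is good.
\end{proof}

Our aim is to show that a piece with a twisted cap can create its own expansions. A \emph{chord} of a cubic graph is a new edge joining interior points of two different edges. Adding a chord to $\theta_3$, or to a $3$-connected cubic graph, gives a $3$-connected cubic graph. A \emph{twin} of a vertex $w$ of a cubic graph $\Lambda$ is a new vertex joined to three points close to $w$, one on each edge at $w$. We denote by $\Lambda^w$ the resulting graph. A cycle is \emph{peripheral} if its complement is connected. By a theorem of Tutte \cite{Tu}, each edge of a $3$-connected graph lies in two peripheral cycles whose intersection is exactly that edge. In the cubic case it follows that any two adjacent edges lie in a peripheral cycle.

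\begin{proposition}\label{chords}
Let $v\in K$ have as link a connected cubic graph $\G$.
\begin{enumerate}
\item[(a)] If $\kappa$ is a chord with both ends on a peripheral cycle with at least three vertices, then $K\red K[\G\cup\kappa]$.
\item[(b)] If $\G=\Lambda^{w_0}$ with $\Lambda$ cubic and $3$-connected, and $w\ne w_0$ is a vertex of $\Lambda$, then $K\red K[\G^w]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a connected cut with $|S|\ge3$ and trees $T_\pm$ with leaves $S$. The \emph{leg} of $s\in S$ is the open arc of $T_+$ from $s$ to the first branch point. Let $E\subset\G$ be a subgraph which meets $T_-\cup T_+$ only in points of the legs, at most one in each. Perform the pleat and trim it, but keep a small cone on $E$ at the middle apex. Then crush the two suspensions, between consecutive apexes, of the subtrees spanned by the branch points of $T_+$ and $T_-$. This restores $K$, and a ray through the leg of $s$ becomes a ray in the sheet through $s$. Hence $K\red K[\G\cup E']$, where $E'$ is a copy of $E$ attached at the corresponding points of $S$.

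For (a), let $x,y$ be the ends of $\kappa$. They divide the cycle into two arcs $\alpha,\alpha'$, and we may assume that $\alpha'$ has at least two vertices. Let $x'$ and $y'$ be those nearest to $x$ and $y$, and let $E$ be the subarc between them. Let $\G_-=T_-$ be $\alpha$ together with short segments of the other edges at its vertices. Since the cycle is peripheral, there is a tree $T_+$ which meets $\alpha'$ only in the arcs $xx'$ and $yy'$. Then $E'=\kappa$.

For (b), let $\G_-=T_-$ be a small star around $w$. Let $T_+$ be given by three internally disjoint paths from $w$ to $w_0$ in $\Lambda$, and let $E$ be the twin of $w_0$ with its three edges.
\end{proof}

\begin{proposition}\label{flexible}
Suppose that the link $\G$ of $v\in K$ is contained in a $3$-connected cubic graph $\Lambda$. Then $K[\Lambda^w]\red K[\G^+]$ for every vertex $w$ of $\Lambda$ and every graph $\G^+\supseteq\G$.
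\end{proposition}

\begin{proof}
Replacing $K$ by $K[\Lambda]$ and $\G^+$ by $\Lambda\cup_\G\G^+$, we may assume that $\G=\Lambda$. We describe the moves by their effect on the link. Anything outside $\Lambda$ can be deleted. So, by Proposition \ref{chords}(b), a twin can be copied or moved to any vertex of a $3$-connected cubic graph containing $\Lambda$.

We claim that a chord can be added between any two different edges $\alpha,\beta$ of $\Lambda$, while keeping a twin. If they lie on a peripheral cycle, move the twin off the cycle and apply Proposition \ref{chords}(a). The edges other than $\alpha$ form a connected graph. Thus it suffices to replace a chord $\kappa$ from $\alpha$ to a point $p\in\beta$ by a chord from $\alpha$ to $\beta'$, where $\beta$ and $\beta'\neq\alpha$ have a common vertex $u$.

Take a peripheral cycle $Z$ of $\Lambda\cup\kappa$ which contains $\kappa$ and the edge $pu$. Put a twin at a vertex outside $Z$, and another one, $u'$, at $u$. Divert $Z$ so that it passes through $u'$ instead of $u$. The new cycle is peripheral, since $u$ is joined to the old complement by its third edge. Add a chord from $\kappa$ to an edge of this cycle at $u'$. Now there is an arc from $\alpha$ to $\beta'$, along $\kappa$, the new chord and the edges at $u'$, which meets $\Lambda$ only at its ends. Keep this arc and the first twin, and delete the rest. This proves the claim.

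By iteration we can add any sequence of chords. Subdivide $\G^+$ so that each new edge has distinct ends, at least one of them outside $\Lambda$. Represent each new vertex by a chord, and each point of $\Lambda$ where new edges end by a short arc of $\Lambda$ next to it. Represent each new edge by a chord between the representatives of its ends. Then delete the two end segments of the chords which represent vertices, and crush the arcs which represent vertices and points. This map of links has trees as fibres, and its restriction to $\Lambda$ is the end of an isotopy. So it extends, conically and over a collar, to a collapsible map onto $K[\G^+]$.
\end{proof}

\begin{proposition}\label{twin}
Let $Y$ be a piece with a twisted cap. There is a $2$-polyhedron $K$ with $[K]=[Y]$ and $Y\red K[\Lambda^w]$, where $K$ has a single vertex, with $3$-connected cubic link $\Lambda$. The rest of its singular set consists of loops of valence $3$, and its regions are discs or annuli with one free boundary circle.
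\end{proposition}

\begin{proof}
Let $D$ be the region of a twisted cap. We first arrange that some singular edge $e$ has exactly one of its three sheets in $D$. Consider a trimmed pleat at a true vertex, for a cut of $\Kf$ along a $4$-cycle containing a corner of $D$. It creates two new regions, which are bigons and occupy opposite corners at the middle vertex. Perform a second one at that vertex, cutting along a $4$-cycle which contains these two corners and a corner of $D$. One of the new edges has as sheets $D$ and two bigons. Both pleats take place in a ball of the handlebody, so $D$ is still twisted. We keep the name $Y$, and we call $b$ and $c$ the other two sheets at $e$.

At an end of $e$, let the link have vertices $x,y,z,t$, where $x$ corresponds to $e$ and the edges $xy,xz,xt$ to $D,b,c$. Perform an untrimmed pleat, with $\G_-=T_-$ a small star around $x$ and with $T_+$ obtained from $\G_+$ by deleting the open half of $yz$ next to $z$. The result is $Y$ with a disc attached along a boundary arc. This arc starts in $b$, crosses $e$ into $D$ at a point $p_0$, and crosses back into $b$ at a point $p$. Both $p_0$ and $p$ are true vertices.

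Now move $p$ away from $p_0$ along the boundary of $D$. Suppose that it approaches a true vertex of $Y$ along $x$, with $D$ in the corner $xy$ and the end of the arc in the corner $xz$. The $2$--$3$ move on the edge between $p$ and this vertex pushes the arc across the vertex, so that it runs through $xy$, $yz$ and $xz$. By a collapse we shorten the arc until it ends in $yz$. Thus $p$ has passed the vertex, and the end of the arc has stayed on the same side of $D$. By the choice of $e$, the point $p$ does not meet $p_0$ on its way. It finally returns to $e$ on the other side of $p_0$. Since $D$ is twisted, the arc now runs from $b$ through $D$ to $c$, and together with a segment of $e$ it bounds a bigon in $D$.

By Proposition \ref{chords}(a), add a chord between $b$ and $c$ in the link of $p_0$, next to the direction of $p$. Then crush the closed bigon. We obtain $Y$ with flaps at a point of $e$. Its link is $\theta_3$ with two chords from $b$ to $c$, and these occur in opposite orders along $b$ and $c$. This graph is $\Ktt$. One of the chords lies with the edge $D$ in a $4$-cycle, which is peripheral. Join these two edges by a new chord and delete the other old chord. The link is now $\theta_3$ with a new vertex joined to its three edges.

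The singular graph of $Y$ is $4$-regular, so it has a maximal tree not containing $e$. Let $K$ be the quotient of $Y$ by this tree. The link $\Lambda$ of its vertex is obtained from $\Kf$ by repeatedly replacing a vertex by a triangle, so it is cubic and $3$-connected. Crushing also a segment of $e$, we bring the flaps to this vertex, where they form a twin.
\end{proof}

\begin{theorem}\label{twistedthm}
If $Y$ is a piece with a twisted cap and $[Y]=0$, then $Y\red*$.
\end{theorem}

\begin{proof}
Take $K$ as in Proposition \ref{twin} and $K^+$ as in Proposition \ref{expansion}. It suffices to prove that $K[\Lambda^w]\red K^+$.

Let $\rho:K^+\to K$ be a collapsible retraction. Since $\dim K^+\le2$, its nontrivial fibres lie over a graph. In each region of $K$ which is a disc, choose a small closed disc which misses this graph, and let $O$ be their union. Let $P$ be a star with three leaves. Across each singular loop choose a band $P\times[-2,2]$, whose three sides lie on $\partial O$ or on the free boundary. We take the bands to be disjoint. The closure $N$ of the complement of $O$ and the bands is a regular neighbourhood of the vertex, and $M_0=\rho^{-1}(N)$ is collapsible by Proposition \ref{lift}. By Hardt's theorem we can choose the bands so that the preimage of each is a product $T_0\times[-2,2]$, with $T_0\supseteq P$ a tree.

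We modify all the bands in the same way. Choose a tree $T$ with degrees at most $3$, a set $S$ of three of its leaves, and a collapsible map $T\to T_0$ which takes $S$ onto the leaves of $P$. Replace $T_0\times[-2,2]$ by $T\times[-2,2]$, attached to $M_0$ by means of this map. The resulting polyhedron $K_1$ has a collapsible map onto $K^+$. From now on we identify $P$ with the subtree of $T$ spanned by $S$. Let $K_2$ be obtained from $K_1$ by crushing each $T\times[-1,1]$. The link of each new point is a subgraph of $T\cup_ST$.

The tree $T$ is built from $P$ by successively attaching arcs at points of degree $2$. Do this in both halves of $\theta_3=P\cup_SP$, but prolong each arc to a chord contained in the same half. Add one more chord, and a twin, in one of the halves. We obtain a $3$-connected cubic graph with a twin, of the form $H=H_-\cup_SH_+$ with $T\subseteq H_\pm$. Write $K_2[H]$ for $K_2$ with these flaps at all the new points. By Propositions \ref{flexible} and \ref{blowup}, applied at each of them, $K_2[H]\red K_1$.

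Let $K_3$ be obtained from $K_1$ by replacing each $T\times[-1,1]$ by
\[C(H_-\cup_SP)\cup(P\times[-1,1])\cup C(P\cup_SH_+).\]
The cones are attached to the two remaining parts of the band along $T\subseteq H_\pm$, and the sides $S\times[-1,1]$ are attached to $O$ as before. Crushing the arc between the two apexes shows that $K_3\red K_2[H]$.

Let $M$ be the closure in $K_3$ of the complement of $O$ and the bands $P\times[-1,1]$. In $M$, each cone collapses to the tree $T$ in its base, and then the cylinders on $T$ collapse into $M_0$. So $M$ is collapsible. Moreover $K_3/M\cong K/N\cong K$, since both quotients consist of $O$ and of bands with section $P$, with everything else crushed. By Propositions \ref{flexible} and \ref{blowup} once more,
\[K[\Lambda^w]\red K_3\red K_2[H]\red K_1\red K^+.\qedhere\]
\end{proof}

We obtain part (2) of the main theorem.

\begin{corollary}\label{sufficient}
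If $[Y]=0$ for every piece $Y$ of $K$, then $K\times I$ is collapsible.
\end{corollary}

\begin{proof}
Each piece is collapsible, or embeds in a $3$-manifold, or has a twisted cap. By Theorems \ref{spines} and \ref{twistedthm} it is removable. Now apply Proposition \ref{sum}.
\end{proof}

\section{The converse and applications}\label{converse}

In this section we show that a collapse of $K\times I$ cannot carry Andrews--Curtis classes across a circle. We use the decomposition of the homology of a filtration into intervals, or \emph{bars}, and the elder rule which computes it in degree zero (see \cite[Ch.~VII]{EH}). The comparison of the bars of a hypersurface with those of its two sides is an idea of Barannikov \cite{Bar}.

\begin{theorem}\label{circle}
Let $K=L_1\cup L_2$ be a $2$-polyhedron, where $L_1\cap L_2$ is a circle and $L_1$ is contractible. If $K\times I$ is collapsible, then $[L_1]=0$.
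\end{theorem}

\begin{proof}
Put $X=K\times I$ and $X_i=L_i\times I$, and let $A=X_1\cap X_2$, which is an annulus. Triangulate $X$ so that these are subcomplexes and $X$ is built from a spanning tree by elementary expansions, those of dimension $2$ before those of dimension $3$. Let $X(t)$ be the complex after $t$ steps, and let $X_i(t)$ and $A(t)$ be its intersections with $X_i$ and $A$. Since $X(t)$ is contractible, there are natural isomorphisms, with rational coefficients,
\begin{equation}\label{mv}
\tilde H_*(A(t))\cong\tilde H_*(X_1(t))\oplus\tilde H_*(X_2(t)).
\end{equation}

Call a simplex of $A$ outside the spanning tree \emph{inner} if both simplices of its step lie in $X_1$, and \emph{outer} otherwise. Let $Y$ be the complex $X_1(t)$ at the end of the expansions of dimension $2$. Then $X_1$ collapses to the union $Z_0$ of $Y$ and the outer triangles, so $[Z_0]=[L_1]$. The same argument applied to $X_1(t)$ shows the following.

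\smallskip\noindent
(a) \emph{The boundary of an inner triangle is null-homotopic in the union of $Y$ and the earlier outer triangles.}
\smallskip

Let $e_1,\dots,e_k$ be the edges of $A$ whose ends are already connected in $A(t)$ when they are added, in their order of appearance. The other edges form a spanning tree of $A$. Let $c_i$ be the cycle formed by $e_i$ and this tree. Its other edges are earlier than $e_i$.

During the expansions of dimension $2$, let $W(t)$ be $X_1(t)$ with a disc attached along $c_i$ for each outer $e_i$ which is already present. Initially $W(t)$ is a forest. A step inside $X_1$, or the addition of an outer $e_i$ with its disc, is an expansion. Any other outer edge joins two vertices which are connected in $X_2(t)$, by the other sides of its triangle, but not in $A(t)$. By \eqref{mv} it joins two different components of $W(t)$. Hence the components of $W(t)$ are always collapsible, and we obtain the following.

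\smallskip\noindent
(b) \emph{The union of $Y$ and the discs on the outer $c_i$ is collapsible. If $e_i$ is inner, $c_i$ is null-homotopic in the union of $Y$ and the discs on the outer $c_j$ with $j<i$.}
\smallskip

Complete $A$ to a sphere with two more faces, which we order after all the triangles. The edges $e_i$ form a spanning tree of the dual graph. Delete them from this tree in the order $e_1,e_2,\dots$. The deletion of $e_i$ divides a component in two. Let $R_i$ be the part which does not contain the latest face of that component, and let $f_i$ be the latest face of $R_i$. Each triangle of $A$ is $f_i$ for exactly one $i$.

\smallskip\noindent
(c) \emph{The edge $e_i$ is outer if and only if $f_i$ is an outer triangle.}
\smallskip

Indeed, by Alexander duality and the elder rule, the bars of $H_1(A(t))$ run from $e_i$ to $f_i$, and such a bar is infinite if $f_i$ is not a triangle of $A$. If a step adds two simplices of $A$, they form a pair $(e_i,f_i)$ and both are inner. The ends of the remaining bars occur at different steps. By \eqref{mv} and the uniqueness of the decomposition, each of these bars belongs to $H_1(X_1(t))$ or to $H_1(X_2(t))$. The first group does not change at an inner step, and the second does not change at an outer step. Finally, the first has no infinite bar, since $X_1$ is contractible. This proves (c).

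Suppose that $f_i$ is a triangle of $A$. The faces of $R_i$, glued along the edges of this subtree, form a polygon. Its boundary contains $e_i$ once, and otherwise only edges $e_j$ with $j<i$ and edges of the spanning tree of $A$. This gives our last observation.

\smallskip\noindent
(d) \emph{In any complex containing the $1$-skeleton of $A$, if the cycles $c_j$ with $j<i$ and the boundaries of the other faces of $R_i$ are null-homotopic, then $\partial f_i$ is freely homotopic to $c_i^{\pm1}$.}
\smallskip

Let $Z_i$ be the union of $Y$, the discs on the outer $c_j$ with $j\le i$, and the outer triangles $f_j$ with $j>i$. We show that $[Z_{i-1}]=[Z_i]$. If $e_i$ is inner, the two complexes are equal by (c). Otherwise let $V$ be $Z_{i-1}$ without the open triangle $f_i$. By (b), all the $c_j$ with $j<i$ are null-homotopic in $V$.

The boundary of every triangle $f_j$ earlier than $f_i$ is also null-homotopic in $V$. We prove this by induction on the time at which $f_j$ appears. If it is inner, use (a). If it is outer and $j>i$, it belongs to $V$. If it is outer and $j<i$, use (d) for $j$, since the other faces of $R_j$ are earlier than $f_j$.

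By (d) for $i$, the loop $\partial f_i$ is homotopic to $c_i^{\pm1}$ in $V$. So $Z_i$ is obtained from $Z_{i-1}$ by a homotopy of one attaching map. Since $Z_k$ is collapsible by (b), we conclude that $[L_1]=[Z_0]=[Z_k]=0$.
\end{proof}

The next corollary completes the proof of the main theorem.

\begin{corollary}\label{criterion}
Let $K$ be a contractible $2$-polyhedron with $2$-connected links. Then $K\times I$ is collapsible if and only if $[Y]=0$ for every piece $Y$ of $K$.
\end{corollary}

\begin{proof}
One implication is Corollary \ref{sufficient}. For the other, we may assume by Proposition \ref{reduction}(c) that $K$ is generic. If $K\times I$ is collapsible, then $[K]=0$. Let $\gamma$ be a circle in a region and let $L$ be its contractible side. Then $[L]=0$ by Theorem \ref{circle}, and $[K/L]=0$ by \eqref{add}. By Proposition \ref{sum}, the classes of the pieces on either side of $\gamma$ add up to zero. Apply this to all the boundary circles of the neighbourhood which defines a piece $Y$. The classes of all the other pieces add up to zero, and therefore $[Y]=[K]=0$.
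\end{proof}

Corollary \ref{sufficient} gives another proof of the equivalence of the Zeeman and stable Andrews--Curtis conjectures \cite{Dy}. We can now also say what is needed for this equivalence to hold for each polyhedron.

\begin{corollary}\label{inverses}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] For every $2$-polyhedron $K$, the cylinder $K\times I$ is collapsible if and only if $K$ can be $3$-deformed to a point.
\item[(ii)] The same holds for every closed fake surface.
\item[(iii)] If a wedge of two contractible $2$-polyhedra can be $3$-deformed to a point, then so can each of them.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). By Proposition \ref{sum} and Corollary \ref{sufficient}, (iii) implies (i). Assume (ii) and let $[K_1]+[K_2]=0$. Every class contains a special polyhedron (see \cite[\S1.3]{Ma2}), so we take $K_1$ and $K_2$ special. Remove an open disc from a region of $K_2$ and join its boundary, by an annulus, to a small circle in a region of $K_1$. We obtain a closed fake surface $K$. The union $L$ of $K_1$ and the annulus collapses to $K_1$, and $K/L\cong K_2$. Hence $[K]=0$, and $K\times I$ is collapsible by (ii). Theorem \ref{circle} gives $[K_1]=0$, and then $[K_2]=0$.
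\end{proof}

\begin{thebibliography}{HMS}

\bibitem[AC]{AC} J.J. Andrews and M.L. Curtis. \textit{Free groups and handlebodies}. Proc. Amer. Math. Soc. 16 (1965), 192--195.

\bibitem[Bar]{Bar} S.A. Barannikov. \textit{The framed Morse complex and its invariants}. Adv. Soviet Math. 21 (1994), 93--115.

\bibitem[Co]{Co} M.M. Cohen. \textit{Simplicial structures and transverse cellularity}. Ann. of Math. 85 (1967), 218--245.

\bibitem[vdD]{vdD} L. van den Dries. \textit{Tame topology and o-minimal structures}. London Math. Soc. Lecture Note Ser. 248, Cambridge University Press (1998).

\bibitem[Dy]{Dy} I. Dynnikov. \textit{On Zeeman's collapsibility conjecture for non-standard polyhedra}. arXiv:2608.23331 (2026).

\bibitem[EH]{EH} H. Edelsbrunner and J. Harer. \textit{Computational topology: an introduction}. Amer. Math. Soc. (2010).

\bibitem[FM]{FM} X. Fern\'andez and E.G. Minian. \textit{Homotopy colimits of diagrams over posets and variations on a theorem of Thomason}. Homology Homotopy Appl. 18 (2016), 233--245.

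\bibitem[FT]{FT} R. Fulek and C.D. T\'oth. \textit{Atomic embeddability, clustered planarity, and thickenability}. J. ACM 69 (2022), no. 2.

\bibitem[GR]{GR} D. Gillman and D. Rolfsen. \textit{The Zeeman conjecture for standard spines is equivalent to the Poincar\'e conjecture}. Topology 22 (1983), 315--323.

\bibitem[HMS]{HMS} C. Hog-Angeloni, W. Metzler and A.J. Sieradski (eds.). \textit{Two-dimensional homotopy and combinatorial group theory}. London Math. Soc. Lecture Note Ser. 197, Cambridge University Press (1993).

\bibitem[KM]{KM} R. Kreher and W. Metzler. \textit{Simpliziale Transformationen von Polyedern und die Zeeman-Vermutung}. Topology 22 (1983), 19--26.

\bibitem[Li]{Li} W.B.R. Lickorish. \textit{On collapsing $X^2\times I$}. In: Topology of Manifolds, Markham (1970), 157--160.

\bibitem[Ma1]{Ma1} S.V. Matveev. \textit{The Zeeman conjecture for nonthickenable special polyhedra is equivalent to the Andrews--Curtis conjecture}. Siberian Math. J. 28 (1987), 917--928.

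\bibitem[Ma2]{Ma2} S.V. Matveev. \textit{Algorithmic topology and classification of $3$-manifolds}. Second edition, Springer (2007).

\bibitem[MT]{MT} J. Morgan and G. Tian. \textit{Ricci flow and the Poincar\'e conjecture}. Clay Math. Monographs 3, Amer. Math. Soc. (2007).

\bibitem[Pi]{Pi} R. Piergallini. \textit{Standard moves for standard polyhedra and spines}. Rend. Circ. Mat. Palermo (2) Suppl. 18 (1988), 391--414.

\bibitem[SY]{SY} M. Shiota and M. Yokoi. \textit{Triangulations of subanalytic sets and locally subanalytic manifolds}. Trans. Amer. Math. Soc. 286 (1984), 727--750.

\bibitem[Tu]{Tu} W.T. Tutte. \textit{How to draw a graph}. Proc. London Math. Soc. 13 (1963), 743--767.

\bibitem[We]{We} V. Welker. \textit{Constructions preserving evasiveness and collapsibility}. Discrete Math. 207 (1999), 243--255.

\bibitem[Wr]{Wr} P. Wright. \textit{Group presentations and formal deformations}. Trans. Amer. Math. Soc. 208 (1975), 161--169.

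\bibitem[Ze]{Ze} E.C. Zeeman. \textit{On the dunce hat}. Topology 2 (1964), 341--358.

\end{thebibliography}

\end{document}
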